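\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\git}{/\!\!/}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
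\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Hodge classes on desingularized moduli spaces]{Non-algebraic Hodge classes on the desingularized moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the moduli space $M$ of semistable bundles of rank $r$ and fixed determinant of degree $d$ on a very general curve of genus $g\ge 3$. We prove that if $r$ and $d$ are not coprime, then no desingularization of $M$ satisfies the integral Hodge conjecture. For each prime $p$ dividing $r$ and $d$, every desingularization carries a non-algebraic integral class of degree $2p+2$ whose $p$-th multiple is algebraic. The same holds for explicit curves over $\qq$. In particular, the conjecture fails in degree $6$ for the moduli space of Hecke cycles and for the desingularizations of Seshadri and Kirwan.
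\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g\ge3$ and a line bundle $\Lambda$ of degree $d$ on it. We write $M$ for the moduli space of semistable bundles of rank $r\ge2$ and determinant $\Lambda$, and $M^s$ for its stable locus. If $r$ and $d$ are coprime, $M$ is smooth and rational (\cite{KS}). Otherwise it is singular along $M\setminus M^s$. By a \emph{desingularization} we mean any smooth projective variety $Y$ with a birational morphism $Y\to M$.

For $r=2$ and $\Lambda=\cO_X$, the classical examples are Seshadri's $\bS$ (\cite{Se}), the moduli space of Hecke cycles $\bN$ of Narasimhan and Ramanan (\cite{NR}), and Kirwan's $\bK$ (\cite{Ki}). Building on \cite{KL}, I. Choe, J. Choy and Y.-H. Kiem showed in \cite{CCK} that they fit into a chain of smooth blow-ups
$$\bK\to\bN\to\bS,$$
and deduced the Betti numbers of $\bN$. Less is known over the integers. N. Nitsure (\cite{Ni}) proved that $H^3(\bN,\zz)$ has no torsion, and I. Biswas, A. Hogadi and Y. Holla (\cite{BHH}) proved that the Brauer group of $Y$ vanishes for all $r$ and $d$. With rational coefficients, the Hodge conjecture is known for the smooth moduli spaces over a general curve (\cite{BN}).

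In this paper we show that the singularities of $M$ force the integral Hodge conjecture to fail, however they are resolved. Let $\cZ^{2i}(Y)$ be the group of Hodge classes in $H^{2i}(Y,\zz)$ modulo the classes of algebraic cycles. Suppose that $X$ is very general and that a prime $p$ divides $r$ and $d$. Our main result (Theorem \ref{mainthm}) gives, for \emph{every} desingularization $Y$ and every odd $m$ with $3\le m\le g$, an injection
$$(\zz/p)^{\binom gm}\hookrightarrow \cZ^{(m-1)(p-1)+4}(Y).$$
The case $m=3$ gives classes of degree $2p+2$. All we need from $X$ is a degeneration of its Jacobian with large toric part, so the result applies to explicit curves over $\qq$ as well. In rank $2$ it follows that, for very general $X$, some desingularization of $M$ satisfies the integral Hodge conjecture if and only if $d$ is odd (Corollary \ref{ranktwo}).

These groups are not birational invariants, and we do not decide whether $M$ is rational. The theorem does restrict the possible proofs of rationality (Corollary \ref{factor}).

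The closest earlier result is that of H. Diaz (\cite{Di}). Using the method of Bloch and Esnault (\cite{BE}), he disproved the integral Hodge conjecture for certain desingularized Kummer threefolds, and he proposed a candidate for the non-algebraic class. For $p=2$ and $m=3$, the class in Lemma \ref{kummer} is his candidate. Our way of detecting a class at the generic point by residues on a degenerate fiber is due to O. Gabber (\cite{Ga}). See \cite{BO} and \cite{CT} for applications of such degenerations to the integral Hodge conjecture.

The strategy is as follows. The sums of $p$ stable bundles of rank $r/p$ form a stratum $Z\subset M$. Their determinants give points of an abelian variety $P$ with an action of $\zz/p$. We construct Hodge classes on a resolution of $P/(\zz/p)$ and move them to the exceptional divisors of $Y$ over $Z$. These divisors are unknown, since $Y$ is arbitrary. We therefore weight each of them by the residue of the Brauer class of $M^s$. The resulting class $\kappa$ can be integrated over a family of curves which leave $M^s$ at a single point, and the relevant part of the integral does not depend on $Y$.

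The difficulty is that this integral vanishes in the cohomology of the geometric generic point of the base of the family. Over a finitely generated field, however, it is the Bockstein of an explicit class on $P$. A comparison of Frobenius eigenvalues shows that this cannot happen if $\kappa$ is algebraic.

Section \ref{secres} sets up the residues. Section \ref{secW} recalls the moduli space of Hecke modifications. In section \ref{seckum} we construct the classes on the quotient of $P$ and state the main theorem. Section \ref{secstr} describes $Y$ near $Z$, and section \ref{seccurve} constructs the family of curves. The theorem is proved in section \ref{secproof}, and section \ref{seccons} gives examples and consequences.

\section{Residues at a degeneration}\label{secres}

Fix a prime $p$ and let $J$ be the Jacobian of $X$.

\begin{definition}
We say that $X$ has a \emph{degeneration of rank $t$ prime to $p$} if it is defined over a finitely generated field $k_0\subset\cc$ which has a discrete valuation with the following properties. The residue field is finitely generated of characteristic different from $p$, and $J$ has semi-abelian reduction with toric part of dimension $t$.
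\end{definition}

Fix such a valuation, with $t\ge3$, and extend it to $\bar k_0$. Let $\nu_1,\dots,\nu_t$ be a basis of the cocharacters of the toric part. The Tate module of this torus is a direct summand of $H_1(X,\zz_p)$ (\cite{Gr}). After choosing a generator of $\zz_p(1)$, we may thus regard the $\nu_i$ as part of a basis of $H_1(X,\zz_p)$. Choose $\theta_1,\dots,\theta_t\in H^1(X,\zz)$ with $\theta_i(\nu_j)\equiv\delta_{ij}$ mod $p$.

Let $\fS$ be the group of permutations of $\ff_p$, and let $G\subset\fS$ be generated by $\sigma:j\mapsto j+1$. The normalizer of $G$ is generated by $G$ and the permutations $s_a:j\mapsto aj$, for $a\in\ff_p^*$. Let
$$A=\Big\{\sum_{j\in\ff_p} l_je_j \ \Big|\ l_j\in\zz,\ \sum l_j=0\Big\},\qquad P=J\otimes A.$$
So $P$ is the kernel of the sum $J^p\to J$, and $H_1(P,\zz)=H_1(X,\zz)\otimes A$. The group $\fS$ acts by $se_j=e_{s(j)}$. The lattice $A$ has the basis $a_j=e_j-e_0$ ($1\le j\le p-1$), with dual basis $a_j^*$. Define $\iota:A\to\ff_p$ by $\iota(\sum l_je_j)=\sum jl_j$. Then $\iota\circ\sigma=\iota$ and $\iota\circ s_a=a\iota$.

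Fix an odd integer $m$ with $3\le m\le t$, and define $n$ and $c$ by
$$n=(m-1)(p-1)+1=2c-1.$$
Put $\omega_i=\bigwedge_j(\nu_i\otimes a_j)$ and $y_i=\bigwedge_j(\theta_i\otimes a_j^*)$. For a subset $I=\{i_1<\dots<i_m\}$ of $\{1,\dots,t\}$, let
\begin{align*}
\nu_I&=\omega_{i_1}\wedge\dots\wedge\omega_{i_{m-1}}\wedge(\nu_{i_m}\otimes a_1)\in H_n(P,\zz_p),\\
x_I&=y_{i_1}\cup\dots\cup y_{i_{m-1}}\cup(\theta_{i_m}\otimes\iota)\in H^n(P,\zz/p).
\end{align*}
A permutation multiplies $\omega_i$ and $y_i$ by its sign. Since $m-1$ is even and $\sum_j\sigma^ja_1=0$, we have
\begin{equation}\label{basic}
\sum_{j=0}^{p-1}\sigma^j_*\nu_I=0,\qquad s_a^*x_I=ax_I,\qquad \langle x_I,\nu_{I'}\rangle=\pm\delta_{II'}.
\end{equation}

Let $V$ be a smooth variety over $P$ whose function field is purely transcendental over that of $P$. Suppose that these data are defined over a finitely generated field $k$ with $k_0\subset k\subset\cc$. A bar denotes base change to $\bar k$. Put
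$$\cH^n(V)=\varinjlim H^n(\bar V',\zz_p),$$
where $V'$ runs over the dense open subsets of $V$.

\begin{lemma}\label{residue}
After a finite extension of $k$, there are an element $\gamma\in\mathrm{Gal}(\bar k/k)$ and an integer $q>1$ with the following properties.
\begin{enumerate}
\item $\gamma$ acts on $\zz_p(-1)$ by $q$. Its eigenvalues on $H^1(\bar X,\qq_p)$ are algebraic numbers whose complex absolute values are at most $q$.
\item For each $I$ there is a $\gamma$-equivariant map $\rho_I:\cH^n(V)\to\zz_p(-n)$ whose value on any $w\in H^n(\bar P,\zz_p)$ is $\langle w,\nu_I\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend the valuation of $\bar k_0$ to $\bar k$, using the Gauss valuation on a transcendence basis of $k/k_0$. On $k$ it is discrete, with finitely generated residue field $k_s$. We may assume that the toric part is split. Choose a model of $k_s$ of finite type over $\zz[1/p]$ over which the abelian part of the reduction extends to an abelian scheme. Take a closed point with residue field $\ff_q$, and lift its geometric Frobenius to an element $\gamma$ of the decomposition group of our valuation. By \cite{Gr}, $H^1(\bar X,\qq_p)$ has a filtration on whose graded pieces the eigenvalues have absolute values $1$, $q^{1/2}$ and $q$. This gives (1).

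Let $P_s$ be the special fiber of the semi-abelian model of $P$. Its generic point defines a valuation of $\bar k(P)$, which we extend to $\bar k(V)$ by a Gauss valuation. The value group is divisible and the residue field $L$ has characteristic different from $p$. Hence the inertia group has order prime to $p$, and restriction to the henselization gives a ring homomorphism
$$H^*(\bar k(V),\zz/p^e)\to H^*(L,\zz/p^e).$$
The $n$ factors of $\nu_I$ are part of a basis of the cocharacters of the toric part of $P_s$. Trivialize $P_s$ over the generic point of its abelian quotient. Then $L=L_0(z_1,\dots,z_n)$, where the $z_j$ are the torus coordinates dual to these factors. They are defined over $k_s$. Take the iterated residue along $z_1=\dots=z_n=0$ and pass to the limit over $e$. This defines an equivariant map $\rho_I$.

A class in $H^1(\bar P,\zz/p^e)$ specializes to its restriction to the Tate module of $P_s$. Modulo classes from $L_0$, this is a combination of the Kummer classes of the $z_j$, and the coefficients are its pairings with the factors of $\nu_I$. The iterated residue of a product of $n$ such classes is the determinant of these pairings, up to a fixed sign which we absorb in $\rho_I$. Such products span $H^n(\bar P,\zz_p)$.
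\end{proof}

Over fields which are not algebraically closed we use continuous \'etale cohomology (\cite{Ja}). Let $F\subset\bar k$ be the fixed field of $\gamma$. Its Galois group is procyclic, with Sylow $p$-subgroup $\zz_p$ because $q$ has infinite order in $\zz_p^*$. So every smooth $F$-variety $T$ has an exact sequence
\begin{equation}\label{HS}
0\to H^{i-1}(\bar T,\zz_p(j))/(\gamma-1)\xrightarrow{\ \delta\ } H^i(T,\zz_p(j))\to H^i(\bar T,\zz_p(j)).
\end{equation}
We write $\beta$ for the Bockstein map of $0\to\zz_p(j)\to\zz_p(j)\to\zz/p(j)\to0$.

\begin{lemma}\label{test}
Let $x\in H^n(P_F,\zz/p(c))$. Suppose that on a dense open subset $V'$ of $V_F$ we have $\beta(x)=\delta(w)$, where $w\in H^n(\bar V',\zz_p(c))$ and $\rho_I(w)=0$. Then $\langle x,\nu_I\rangle=0$ in $\zz/p$.
\end{lemma}
\begin{proof}
The cohomology of $\bar P$ has no torsion, so the geometric class of $x$ lifts to some $\tilde x\in H^n(\bar P,\zz_p(c))$. Then $\beta(x)=\pm\delta\big((\gamma-1)\tilde x/p\big)$. By \eqref{HS}, there is a class $w'$ on $\bar V'$ with
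$$\pm(\gamma-1)\tilde x/p=w+(\gamma-1)w'.$$
Apply $\rho_I$. On its target $\zz_p(c-n)$, the operator $\gamma-1$ is multiplication by $q^{n-c}-1$, which is nonzero since $n>c$. Hence $\langle\tilde x,\nu_I\rangle=\pm p\,\rho_I(w')$.
\end{proof}

\section{Moduli space of Hecke modifications}\label{secW}

Fix a point $x_0\in X$. A bundle $E$ together with a line in $E_{x_0}$ determines a Hecke modification of $E$. Let $W$ be the moduli space of such pairs, with $E$ of rank $r$ and determinant $\Lambda$, which are stable as parabolic bundles for a small weight (\cite{MS}). It is a smooth projective fine moduli space. The underlying bundles are semistable, so there is a morphism
$$\pi:W\to M.$$
Over $M^s$ this is a Severi--Brauer scheme with fibers $\pp E_{x_0}$. We denote its class by $\fb\in\Br(M^s)$.

The variety $W$ is smooth over the stack of semistable bundles modulo scalars. In that stack, the bundles having a subbundle of rank $r_1$ and of the same slope have codimension at least $r_1(r-r_1)(g-1)\ge2$. Hence, if $U\subset M^s$ is open with complement of codimension at least $2$, then
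\begin{equation}\label{codim}
\mathrm{codim}\big(W\setminus\pi^{-1}(U)\big)\ge2.
\end{equation}

\begin{lemma}\label{weights}
Suppose that $W$ and its universal family are defined over $k$. Then the eigenvalues of $\gamma$ on $H^i(\bar W,\qq_p)$ have absolute values at most $q^{2i/3}$.
\end{lemma}
\begin{proof}
By \cite{BR}, the ring $H^*(W,\qq)$ is generated by the first Chern class of the tautological line and the K\"unneth components of the Chern classes $c_j$ of the universal bundle. The generators of even degree $2j$ are algebraic and have eigenvalue $q^j$. Those of degree $2j-1$ span a quotient of $H^1(\bar X,\qq_p)(1-j)$, so their eigenvalues have absolute values at most $q^j$. They vanish for $j=1$ because the determinant is fixed. For $j\ge2$ we have $j\le\frac23(2j-1)$.
\end{proof}

\section{Cyclic Kummer varieties}\label{seckum}

The fixed locus $P^G\cong J[p]$ is finite. Let $R\to P/G$ be a projective resolution which is an isomorphism over $R^0=(P\setminus P^G)/G$. For $p=2$ the quotient $P/G$ is the Kummer variety of $J$. Whenever $G$ acts freely on a variety, we write $\chi$ for the class in $H^1(-,\zz/p)$ of the quotient map, where $\sigma$ corresponds to $1\in\zz/p$.

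\begin{lemma}\label{kummer}
Over some finitely generated field $k_1\supset k_0$ containing the $p$-th roots of unity, $x_I$ descends to $H^n(P_{k_1},\zz/p(c))$, and there are classes
$$\alpha_I\in H^n(R^0_{k_1},\zz/p(c)),\qquad \xi_I\in H^{2c}(R_{k_1},\zz_p(c))$$
such that $\alpha_I$ pulls back to $x_I$ on $P\setminus P^G$, $\xi_I|_{R^0}=\beta(\alpha_I)$, and $p\xi_I$ is the class of an algebraic cycle. The geometric class of $\xi_I$ comes from a class in $H^{2c}(R,\zz)$ whose $p$-th multiple is algebraic.
\end{lemma}
\begin{proof}
We first lift $x_I$ to $H^n_G(P,\zz/p)$. The product $y_{i_1}\cdots y_{i_{m-1}}$ is the pull-back of the orientation class under a $G$-equivariant homomorphism $P\to(A\otimes\mathbb{R}/\zz)^{m-1}$. It is lifted by the equivariant Thom class of the origin. The class $\theta_{i_m}\otimes\iota$ is invariant of degree one, and it lifts because $G$ has a fixed point. Let $\alpha_I$ be the restriction to $R^0$ of the product of these lifts.

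Let $\mathcal L$ be the line bundle of order $p$ on $R^0$ defined by $\chi$, and extend it to $R$. An invariant ball around a fixed point $a$ has equivariant cohomology $H^*(G,\zz/p)$. In degree $2c-1$ this group is generated by $\chi\cup c_1(\mathcal L)^{c-1}$. So $\alpha_I$ is a multiple of this class on a punctured neighborhood of the exceptional fiber $R_a$. Its boundary in $H^{2c}_{R_a}(R,\zz/p)$ is therefore a multiple of $\partial\chi\cup c_1(\mathcal L)^{c-1}$. The group $H^2_{R_a}(R,\zz/p)$ containing $\partial\chi$ is spanned by divisors. Summing over $a$, we find an algebraic cycle $\zeta$ supported on $R\setminus R^0$ with
$$\partial\alpha_I=[\zeta]\quad\text{in } H^{2c}_{R\setminus R^0}(R,\zz/p).$$

These classes and identities have finite coefficients, so they descend to a finitely generated field $k_1$. Over $k_1$, represent $[\zeta]$ by a $\zz_p(c)$-cocycle with supports in $R\setminus R^0$. By the last identity, it is congruent modulo $p$ to the coboundary of a cochain on $R$ which lifts and extends $\alpha_I$. The difference divided by $p$ is a cocycle. With the appropriate sign, its class $\xi_I$ satisfies $\xi_I|_{R^0}=\beta(\alpha_I)$ and $p\xi_I=\pm[\zeta]$.

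Finally, $H^{2c}(R,\zz)$ and $H^{2c}(R,\zz)\otimes\zz_p$ have the same $p$-torsion and the same reduction modulo $p$. This gives the last assertion.
\end{proof}

Here is the precise form of our result.

\begin{theorem}\label{mainthm}
Let $p$ be a prime dividing $r$ and $d$, and suppose that $X$ has a degeneration of rank $t$ prime to $p$. Let $Y$ be any desingularization of $M$. Then for every odd $m$ with $3\le m\le t$, the group $\cZ^{(m-1)(p-1)+4}(Y)$ contains $(\zz/p)^{\binom tm}$. For a very general curve this holds with $t=g$.
\end{theorem}

The next three sections prove the first assertion. The second is checked at the start of section \ref{seccons}.

\section{The stratum with $p$ summands}\label{secstr}

Write $r=pr'$, $d=pd'$ and $\Lambda=\Lambda_0^{p}$. Let $P^0\subset P$ be the locus where the $p$ coordinates are distinct. Let $\tilde Z$ be the variety of tuples $(E_j)_{j\in\ff_p}$ of stable bundles of rank $r'$ and degree $d'$ such that $(\det E_j\otimes\Lambda_0^{-1})_j\in P^0$. It is irreducible, and $\fS$ acts freely on it. Taking direct sums identifies $Z=\tilde Z/\fS$ with a stratum of $M$. Put $Z'=\tilde Z/G$. The determinants give a map $Z'\to R^0$.

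There may be no universal bundles over $\tilde Z$, so we enlarge it. For a sufficiently ample line bundle $H$ on $X$, the extensions
$$0\to (H^{-1})^{\oplus (r'-1)}\to E\to L\otimes H^{r'-1}\to0,\qquad L\in\Pic^{d'}(X),$$
are parameterized by a vector bundle over $\Pic^{d'}(X)$. Let $V_1$ be the open subset where $E$ is stable. It dominates the moduli space of stable bundles of rank $r'$ and degree $d'$. The fiber over $E$ is irreducible, being dominated by an open subset of $H^0(E\otimes H)^{r'-1}\times\cc^*$. From now on
$$V=V_1^p\times_{\Pic^{d'}(X)^p}P^0,\qquad K=\cc(V),\qquad K_0=K^G.$$
The field $K$ is purely transcendental over $\cc(P)$. The general fiber of $V\to\tilde Z$ is irreducible, so $\cc(Z')$ is algebraically closed in $K_0$.

Over $K$ we have bundles $E_j$ which are permuted by $G$. Their sum descends to a bundle $\cE$ over $K_0$. It defines a point $z\in M(K_0)$ lying over the generic point of $Z$. Let $\cO$ be the henselization of $M_{K_0}$ at $z$. Both $\cO$ and $\cO_K=\cO\otimes_{K_0}K$ are normal local domains.

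The torus $\TT=\Aut(\cE)/\Gm$ acts on $N=H^1(End_0\,\cE)$. Over $K$ we have $\TT=\Gm^p/\Gm$ and
$$N=N^{\TT}\oplus\bigoplus_{i\ne j}H^1(Hom(E_i,E_j)).$$
We apply Luna's slice theorem (\cite{Lu}; see \cite{AHR} for general ground fields). It gives a smooth affine $\TT$-variety $\Sigma$ over $K_0$ with a fixed rational point $o$, carrying an $\Aut(\cE)$-equivariant deformation of $\cE$. There is a strongly \'etale map $(\Sigma,o)\to(N,0)$, and the classifying map $(\Sigma\git\TT,o)\to(M_{K_0},z)$ is \'etale. Closed orbits correspond to polystable bundles, and their stabilizers are the automorphism groups modulo scalars. Over $M^s$, the quotient map of $\Sigma$ is a $\TT$-torsor. Its image under the connecting map of
$$1\to\Gm\to\Aut(\cE)\to\TT\to1$$
is $\pm\fb$, since the scalars act on the family with weight one.

\begin{lemma}\label{local}
\begin{enumerate}
\item Over the fraction field of $\cO$, the class $\fb$ is a cyclic algebra $(\chi,f)$.
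\item If $\chi$ is nonzero in the residue field of a point $y\in\Spec\cO$, then $y$ lies over $M^s$ or over the generic point of $Z$.
\item There is an arc $\varphi:\Spec K_0[[u]]\to\Spec\cO$ centered at $z$ such that $\ord_u\varphi^*f$ is prime to $p$. Its generic point can be chosen in any given dense open subset.
\end{enumerate}
\end{lemma}
\begin{proof}
The torus $\TT$ splits over $K$, so the torsor is trivial over the fraction field of $\cO_K$. Thus $\fb$ is split by the cyclic extension defined by $\chi$, which is (1).

A point of $\Spec\cO_K$ determines a closed orbit in $N$. Join $i$ and $j$ if this orbit has a nonzero component in $H^1(Hom(E_i,E_j))$. The connected components of the resulting graph form a partition of $\ff_p$, and the stabilizer consists of the elements of $\TT$ which are constant on each part. In the situation of (2) there is only one point above $y$, so its partition is $G$-invariant. As $p$ is prime, it has one part or $p$ parts. In the first case the bundle is stable. In the second it is a sum of deformations of the $E_j$, so $y$ lies over the closure of $Z$. Since $y$ specializes to $z$, it lies over the generic point of $Z$.

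For (3), let $\epsilon\in N(K_0)$ be the sum of the $G$-conjugates of a nonzero element of $H^1(Hom(E_0,E_1))$. Its nonzero components form an oriented cycle through all of $\ff_p$, so it has a closed orbit and trivial stabilizer. The homomorphism
$$\mu_p\to\TT,\qquad \zeta\mapsto(\zeta^j)_{j\in\ff_p},$$
is defined over $K_0$, because $\sigma$ changes $(\zeta^j)_j$ by a scalar. It multiplies $\epsilon$ by $\zeta$. The arc $u^{1/p}\epsilon$ in $N$ lifts uniquely to an arc in $\Sigma$ centered at $o$, and this lift is $\mu_p$-equivariant. Its image in $\Sigma\git\TT$ is therefore an arc $\varphi$ over $K_0[[u]]$, with stable generic point.

The $\TT$-torsor over this generic point is induced from the $\mu_p$-torsor of $p$-th roots of $u$. The subgroup $\{(\zeta'\zeta^j)_j\mid\zeta,\zeta'\in\mu_p\}$ of $\Aut(\cE)$ is an extension of $\mu_p$ by $\mu_p$ with class $\pm\chi$. Hence $\varphi^*\fb=\pm(\chi,u)$. This equality and the center of $\varphi$ are preserved by small $u$-adic perturbations, and these perturbations are Zariski dense. So we may assume that the generic point lies in the given open set and that $f$ is a unit there. Taking residues in $(\chi,\varphi^*f)=\pm(\chi,u)$ gives $\ord_u\varphi^*f\equiv\pm1$ mod $p$.
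\end{proof}

Now fix a desingularization $Y\to M$. Since $M$ is normal, it is an isomorphism over an open set $U\subset M^s$ whose complement has codimension at least $2$. Choose $\varphi$ with generic point over $U$. It lifts uniquely to the regular scheme $Y_\cO=Y\times_M\Spec\cO$. For a divisor $\Delta$ on $Y_\cO$ or on $Y_{\cO_K}$ not containing the arc, let $\mu(\Delta)$ be its intersection multiplicity with $\varphi$.

Let $\cD$ be the finite set of prime divisors of $Y_\cO$ which lie over $Z$ and in whose function fields $\chi$ is nonzero. We normalize residues so that $\partial_\Delta\fb=\ord_\Delta(f)\,\chi$.

\begin{lemma}\label{sum}
The integer $\varepsilon=\sum_{\Delta\in\cD}\ord_\Delta(f)\,\mu(\Delta)$ is prime to $p$.
\end{lemma}
\begin{proof}
The same sum over all components of $\mathrm{div}(f)$ equals $\ord_u\varphi^*f$. Consider a component $\Delta\notin\cD$. If $\chi$ vanishes on it, then $\Delta$ splits over $K$ into $p$ conjugate divisors. They have the same multiplicity because $\varphi$ is defined over $K_0$, so $p$ divides $\mu(\Delta)$. If $\chi$ does not vanish on it, its generic point lies over $M^s$ by Lemma \ref{local}(2). Then $\partial_\Delta\fb=0$, so $p$ divides $\ord_\Delta(f)$. Now use Lemma \ref{local}(3).
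\end{proof}

\section{Test curves}\label{seccurve}

Let $Y'\to Y$ be a projective resolution which is an isomorphism over $U$ and such that $Y'\setminus U$ is a divisor with simple normal crossings.

\begin{lemma}\label{curve}
There are a smooth projective curve $B$ over $K$, a point $b\in B(K)$ with local parameter $u$, and a morphism $B\to Y'_K$ which maps $B\setminus\{b\}$ into $U$ and whose germ at $b$ is as close to $\varphi$ as we wish in the $u$-adic topology.
\end{lemma}
\begin{proof}
The class $\varphi^*\fb$ vanishes over $K((u))$. Since $W$ is proper, $\varphi$ lifts to a $K[[u]]$-point of $W$. The graph of this lift is a smooth formal arc in $(W\times\pp^1)_K$. Fix a truncation of it of high order. Let $B$ be the intersection of $\dim W$ general hypersurfaces of large degree containing this truncation, and let $b$ be its support. The hypersurfaces have independent differentials at $b$, and their linear system has no other base point. By Bertini's theorem $B$ is a smooth curve, and by \eqref{codim} it avoids $(W\setminus\pi^{-1}U)\times\pp^1$ away from $b$. The resulting map $B\setminus\{b\}\to U$ extends to $B\to Y'_K$.
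\end{proof}

We choose the germ so close to $\varphi$ that the two arcs have the same center in $Y'$, and the same multiplicities along the finitely many prime divisors of $Y_{\cO_K}$ over $Z$. In particular, \emph{the image of $b$ in $Y'$ is defined over $K_0$}.

Spreading out $B$ and taking the closure gives a correspondence $\lambda$ from a smooth projective model of $V$ to $Y'$, and hence to $Y$. It induces maps
$$\lambda^*:H^i(Y,\zz_p(j))\to H^{i-2}(V,\zz_p(j-1)),$$
over any field of definition, which are compatible with \eqref{HS}. We say that an identity holds \emph{generically} if it holds on a dense open subset of $V$. Let $i:D\to Y$ be a morphism from a smooth projective variety of dimension $\dim Y-1$. A correspondence from the model of $V$ to $D$ acts generically through its class in $CH_0(D_K)$. Thus, for a cohomology class $y$ on $D$,
\begin{equation}\label{gysin}
\lambda^*i_*y\ \text{ is generically the value of $y$ on the zero-cycle } i^*[B].
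\end{equation}
The same holds with $Y'$ in place of $Y$.

\begin{lemma}\label{odd}
Suppose that all the varieties and maps above are defined over $k$. Then $\rho_I\circ\lambda^*$ vanishes on $H^{n+2}(\bar Y,\zz_p)$.
\end{lemma}
\begin{proof}
The target has no torsion, so it is enough to prove that
$$\rho_I\circ\lambda^*:H^{n+2}(\bar Y',\qq_p)\to\qq_p(-n-1)$$
is zero.

First let $i:D\to Y'$ be a component of $Y'\setminus U$ and let $y\in H^n(\bar D,\zz_p)$. The cycle $i^*[B]$ is zero or a multiple of the image of $b$. In the latter case this image is a $K_0$-point of $D$, that is, a $G$-invariant rational map $\ell:V\dashrightarrow D$. The class $\ell^*y\in\cH^n(V)$ is $G$-invariant and extends to a smooth projective model of $V$. The image of the cohomology of such a model in $\cH^n(V)$ does not depend on the model, and one model is the product of $P$ with a projective space. So $\ell^*y$ is the image of some $w\in H^n(\bar P,\zz_p)$. It is then also the image of each $\sigma^{j*}w$, and \eqref{basic} gives
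$$p\,\rho_I(\ell^*y)=\sum_{j=0}^{p-1}\langle\sigma^{j*}w,\nu_I\rangle=0.$$
By \eqref{gysin}, we get $\rho_I\lambda^*i_*y=0$.

We now use two facts from Hodge theory (\cite{De}). The classes $i_*y$ span the kernel of the restriction from $Y'$ to $U$ in rational cohomology. Also, the image of the rational cohomology of a smooth compactification in that of an open variety is its lowest weight part. By the first fact, $\rho_I\circ\lambda^*$ factors through the image of $H^{n+2}(\bar Y',\qq_p)$ in $H^{n+2}(\bar U,\qq_p)$. The map $\pi^*$ embeds this image in the cohomology of $\pi^{-1}(U)$. By the second fact, it lands in the image of $H^{n+2}(\bar W,\qq_p)$. By Lemma \ref{weights}, the eigenvalues of $\gamma$ on it have absolute values at most $q^{2(n+2)/3}$. But $\gamma$ acts on $\qq_p(-n-1)$ by $q^{n+1}$, which is larger because $n>1$. Hence the map is zero.
\end{proof}

\section{Hodge classes on the desingularization}\label{secproof}

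Let $D$ run over the prime divisors of $Y$ whose image in $M$ is the closure of $Z$. Let $D'$ run over the irreducible components of the products $D\times_ZZ'$, taken over the generic point of $Z$. For each $D'$ choose a smooth projective model with morphisms
$$Y\xleftarrow{\ i_{D'}\ }\tilde D'\xrightarrow{\ \psi_{D'}\ }R.$$
Both $\chi$ and the residue $\partial_D\fb$ define characters of the Galois group of $\cc(D')$. If $\chi\ne0$ there and $\partial_D\fb=e\chi$ with $0\le e<p$, put $e(D')=e$. In all other cases put $e(D')=0$. Enlarge $k_1$ so that these data are defined over it, and define
\begin{equation}\label{kappa}
\kappa_I=\sum_{D'}e(D')\,(i_{D'})_*\psi_{D'}^*\xi_I\ \in H^{2c+2}(Y_{k_1},\zz_p(c+1)).
\end{equation}
By Lemma \ref{kummer}, the same formula defines a class in $H^{2c+2}(Y,\zz)$ whose $p$-th multiple is algebraic. This is a Hodge class, and we call it $\kappa_I$ too. Note that $2c+2=(m-1)(p-1)+4$.

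\begin{proposition}\label{integral}
Over a sufficiently large finitely generated field, we have generically $\lambda^*\kappa_I=\beta(x_I')$, where $x_I'$ is a class on $P$ which is geometrically of the form
$$x_I'=-\varepsilon x_I+\sum_{j=0}^{p-1}\sigma^{j*}x''_I,\qquad x_I''\in H^n(P,\zz/p).$$
\end{proposition}
\begin{proof}
Let $\tilde z\in\tilde Z(K)$ be the tautological point. The lifts of $z$ to $Z'(K)$ are the images $z_s$ of $s\tilde z$, for $s\in G\backslash\fS$. Let $\eta_s\in R^0(K)$ be the image of $z_s$. By Lemma \ref{kummer}, the value of $\xi_I$ at $\eta_s$ is $\beta(s^*x_I)$.

Let $Z_\cO$ be the henselization of $Z_{K_0}$ at $z$. It is the part of $\Spec\cO$ lying over $Z$, and it maps to the generic point of $Z$. Since $Z'\to Z$ is \'etale, each $z_s$ extends uniquely to a lift $Z_{\cO_K}\to Z'$. Using this lift, form the divisor
$$\Delta(D',s)=D'\times_{Z'}Z_{\cO_K}\ \subset\ D\times_ZZ_{\cO_K}\ \subset\ Y_{\cO_K}.$$
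The base change of $\tilde D'\to M$ to $\cO_K$ is a disjoint union of pieces indexed by $s$. The piece with index $s$ maps birationally onto $\Delta(D',s)$, and $\psi_{D'}$ sends its closed fiber to $\eta_s$. The curve $B$ meets $D$ at most at $b$. So the projection formula gives
$$(\psi_{D'})_*\,i_{D'}^*[B]=\sum_s\mu(\Delta(D',s))\,[\eta_s].$$
By \eqref{gysin}, we have generically $\lambda^*\kappa_I=\beta(x_I')$, where
$$x_I'=\sum_{s\in G\backslash\fS}h_s\,s^*x_I,\qquad h_s=\sum_{D'}e(D')\,\mu(\Delta(D',s)).$$

The group $G=\mathrm{Gal}(K/K_0)$ permutes the lifts $z_s$ by right multiplication on $G\backslash\fS$. As $\varphi$ is defined over $K_0$, we have $h_{s\sigma}=h_s$. The free orbits therefore contribute a class of the form $\sum_j\sigma^{j*}x_I''$. The fixed cosets are those of the $s_a$, $a\in\ff_p^*$. By \eqref{basic}, they contribute $\sum_aah_{s_a}x_I$. There are $p-1$ of them, so it remains to prove that
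\begin{equation}\label{ha}
a\,h_{s_a}\equiv\varepsilon\pmod p.
\end{equation}

The lift $z_{s_a}$ is defined over $K_0$. It pulls back the class $\chi$ of $Z'$ to $a\chi$, because $s_a\sigma s_a^{-1}=\sigma^a$. Under the corresponding map $Z_\cO\to Z'$, the field $\cc(Z')$ is algebraically closed in the function field of $Z_\cO$. Indeed, $Z_\cO$ is normal, so the algebraic closure in question lies in its local ring. It then embeds in the residue field $K_0$, in which $\cc(Z')$ is algebraically closed.

It follows that $D'\mapsto\Delta=\Delta(D',s_a)$ is a bijection onto the set of prime divisors of $Y_\cO$ over $Z$, and that the function field of $\Delta$ is a regular extension of $\cc(D')$. Pull-back from $D'$ to $\Delta$ is thus injective on Galois characters. If $\Delta\notin\cD$, then $\chi$ vanishes on $D'$ and $e(D')=0$. Suppose that $\Delta\in\cD$. The divisor $D$ pulls back to a reduced divisor of $Y_\cO$, so $\partial_D\fb$ pulls back to $\partial_\Delta\fb=\ord_\Delta(f)\chi$. On the other hand, the class $\chi$ of $D'$ pulls back to $a\chi\ne0$. By injectivity, $a\,e(D')\equiv\ord_\Delta(f)$ mod $p$. Multiplying by $\mu(\Delta)$ and summing gives \eqref{ha}.
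\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The classes $\kappa_I$ define a homomorphism
$$(\zz/p)^{\binom tm}\to\cZ^{2c+2}(Y).$$
Suppose that $\sum_Il_I\kappa_I=[\Gamma]$ in $H^{2c+2}(Y,\zz)$ for an algebraic cycle $\Gamma$. Choose a finitely generated field $k\supset k_1$ over which $\Gamma$ is defined and Lemma \ref{odd} and Proposition \ref{integral} apply. Then choose $\gamma$ and $F$ as in section \ref{secres}. By \eqref{HS}, on $Y_F$ we have
$$\sum_Il_I\kappa_I-[\Gamma]=\delta(v),\qquad v\in H^{n+2}(\bar Y,\zz_p(c+1)).$$
Apply $\lambda^*$. The class $\lambda^*[\Gamma]$ is that of a cycle of codimension $c>0$, so it vanishes generically. Hence generically
$$\beta\Big(\sum_Il_Ix_I'\Big)=\delta(\lambda^*v).$$
By Lemmas \ref{odd} and \ref{test}, the class $\sum_Il_Ix_I'$ pairs to zero with every $\nu_{I'}$. By Proposition \ref{integral} and \eqref{basic}, this pairing is $\pm\varepsilon l_{I'}$. Since $\varepsilon$ is prime to $p$ by Lemma \ref{sum}, every $l_{I'}$ is divisible by $p$. So the homomorphism is injective.
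\end{proof}

\section{Examples and consequences}\label{seccons}

A very general curve lies over the generic point of the moduli space of curves over $\qq$. Take a normal finite cover of the space of stable curves which carries a family. Blow up a point representing a curve all of whose components are rational. An exceptional divisor gives a valuation with finitely generated residue field of characteristic zero, at which the Jacobian reduces to a torus. So a very general curve has a degeneration of rank $g$ prime to every $p$. The same argument applies to a very general hyperelliptic curve.

For explicit examples, let $\ell>g+1$ be a prime different from $p$. The curve
$$y^2=\prod_{j=1}^{g+1}(x-j)(x-j-\ell)$$
reduces modulo $\ell$ to two rational curves meeting in $g+1$ nodes, so Theorem \ref{mainthm} applies to it with $t=g$. For $p\neq3$ it applies with $t=3$ to the smooth plane quartic
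$$xyz(x+y+z)+3(x^4+y^4+z^4)=0,$$
which reduces modulo $3$ to four lines in general position.

\begin{corollary}\label{ranktwo}
Let $X$ be very general of genus $g\ge3$ and let $r=2$. Then $M$ has a desingularization satisfying the integral Hodge conjecture if and only if $d$ is odd. For $Y=\bS$, $\bN$ or $\bK$, the group $\cZ^6(Y)$ contains $(\zz/2)^{\binom g3}$, and $\bigoplus_i\cZ^{2i}(Y)$ contains $(\zz/2)^{2^{g-1}-g}$.
\end{corollary}
\begin{proof}
The assertions for even $d$ are the case $p=2$ of Theorem \ref{mainthm}. For odd $d$ we combine known results. By Thaddeus (\cite{Th}), a projective bundle over $M$ is obtained from a projective space by smooth blow-ups and blow-downs whose centers are projective bundles over the varieties $\Sym^jX$. By the blow-up and projective bundle formulas, it is enough to check the conjecture for $\Sym^jX$. By \cite{Mac}, its integral cohomology is the direct sum of the Hodge structures $\bigwedge^aH^1(X,\zz)\cdot\eta^b$ with $a+b\le j$, where $\eta$ is a divisor class. For very general $X$, the integral Hodge classes in $\bigwedge^{2a}H^1(X,\zz)$ are the multiples of $\Theta^a/a!$. These are algebraic on $J$ by Poincar\'e's formula, and so are their pull-backs.
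\end{proof}

The theorem excludes a chain of birational modifications like that of Thaddeus in all the non-coprime cases.

\begin{corollary}\label{factor}
Let $X$ be very general of genus $g\ge3$, let $\gcd(r,d)>1$, and let $Y$ be a desingularization of $M$. If a projective bundle over $Y$ is connected to a projective space by smooth blow-ups and blow-downs of projective varieties, then one of the centers violates the integral Hodge conjecture. In particular, the centers cannot all be projective bundles over symmetric powers of $X$ or over $J$.
\end{corollary}
\begin{proof}
Blowing up a center which satisfies the conjecture does not change the group $\bigoplus_i\cZ^{2i}$. This group is zero for a projective space. It is nonzero for a projective bundle over $Y$ by Theorem \ref{mainthm}. The last assertion follows from the proof of Corollary \ref{ranktwo}.
\end{proof}

\begin{thebibliography}{CCK}

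\bibitem[AHR]{AHR} J. Alper, J. Hall and D. Rydh. \emph{The \'etale local structure of algebraic stacks}. arXiv:1912.06162.

\bibitem[BO]{BO} O. Benoist and J. C. Ottem. \emph{Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero}. Comment. Math. Helv. 95 (2020).

\bibitem[BHH]{BHH} I. Biswas, A. Hogadi and Y. I. Holla. \emph{The Brauer group of desingularization of moduli spaces of vector bundles over a curve}. arXiv:1109.4886.

\bibitem[BN]{BN} I. Biswas and M. S. Narasimhan. \emph{Hodge classes of moduli spaces of parabolic bundles over the general curve}. J. Algebraic Geom. 6 (1997).

\bibitem[BR]{BR} I. Biswas and N. Raghavendra. \emph{Canonical generators of the cohomology of moduli of parabolic bundles on curves}. Math. Ann. 306 (1996).

\bibitem[BE]{BE} S. Bloch and H. Esnault. \emph{The coniveau filtration and non-divisibility for algebraic cycles}. Math. Ann. 304 (1996).

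\bibitem[CCK]{CCK} I. Choe, J. Choy and Y.-H. Kiem. \emph{Cohomology of the moduli space of Hecke cycles}. Topology 44 (2005), 585--608.

\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene. \emph{Cohomologie non ramifi\'ee dans le produit avec une courbe elliptique}. arXiv:1802.04372.

\bibitem[De]{De} P. Deligne. \emph{Th\'eorie de Hodge II, III}. Publ. Math. IH\'ES 40 (1971) and 44 (1974).

\bibitem[Di]{Di} H. A. Diaz. \emph{On the unramified cohomology of certain quotient varieties}. arXiv:1906.06598.

\bibitem[Ga]{Ga} O. Gabber. Appendix to J.-L. Colliot-Th\'el\`ene, \emph{Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees}. Enseign. Math. 48 (2002).

\bibitem[Gr]{Gr} A. Grothendieck. \emph{Mod\`eles de N\'eron et monodromie}. SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288.

\bibitem[Ja]{Ja} U. Jannsen. \emph{Continuous \'etale cohomology}. Math. Ann. 280 (1988).

\bibitem[KL]{KL} Y.-H. Kiem and J. Li. \emph{Desingularizations of the moduli space of rank 2 bundles over a curve}. arXiv:math/0402447.

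\bibitem[KS]{KS} A. King and A. Schofield. \emph{Rationality of moduli of vector bundles on curves}. Indag. Math. 10 (1999).

\bibitem[Ki]{Ki} F. Kirwan. \emph{On the homology of compactifications of moduli spaces of vector bundles over a Riemann surface}. Proc. London Math. Soc. 53 (1986), 237--266.

\bibitem[Lu]{Lu} D. Luna. \emph{Slices \'etales}. M\'em. Soc. Math. France 33 (1973).

\bibitem[Mac]{Mac} I. G. Macdonald. \emph{Symmetric products of an algebraic curve}. Topology 1 (1962).

\bibitem[MS]{MS} V. B. Mehta and C. S. Seshadri. \emph{Moduli of vector bundles on curves with parabolic structures}. Math. Ann. 248 (1980), 205--239.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan. \emph{Geometry of Hecke cycles I}. In C. P. Ramanujam---a tribute, Springer, 1978.

\bibitem[Ni]{Ni} N. Nitsure. \emph{Cohomology of desingularization of moduli space of vector bundles}. Compositio Math. 69 (1989).

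\bibitem[Se]{Se} C. S. Seshadri. \emph{Desingularisation of the moduli varieties of vector bundles on curves}. Proc. Int. Symp. on Algebraic Geometry, Kyoto, 1977.

\bibitem[Th]{Th} M. Thaddeus. \emph{Stable pairs, linear systems and the Verlinde formula}. Invent. Math. 117 (1994).

\end{thebibliography}

\end{document}
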